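\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}{Definition}

\def\Z{{\mathbb Z}}
\def\k{{\Bbbk}}
\def\D{\mathcal{D}}
\def\F{\mathcal{F}}
\def\G{\Gamma}
\def\la{\langle}
\def\ra{\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\md}{mod}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\DPic}{DPic}

\title{On the 2-linearity of countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Fix a field $\k$, and let $\D$ be a $\k$-linear triangulated category. We call $\D$ {\it Hom-finite} if each space $\Hom(X,Y)$ is finite-dimensional. We call it {\it finitely generated} if some finite set of objects lies in no strictly full triangulated subcategory other than $\D$. Write $[\Aut(\D)]$ for the group of isomorphism classes of $\k$-linear triangulated auto-equivalences. A weak action of a group $G$ on $\D$ amounts to a homomorphism $G\to[\Aut(\D)]$, and the action is {\it faithful} if this homomorphism is injective. The following notion is due to Licata \cite{Licata}.

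\begin{definition}
A group is {\bf 2-linear} over $\k$ if it has a faithful weak action on a Hom-finite, finitely generated, $\k$-linear triangulated category.
\end{definition}

A finitely generated linear group is residually finite, satisfies the Tits alternative, and has solvable word problem. Lipshitz--Ozsv\'ath--Thurston \cite{LOT} asked whether a faithful action on a finitely generated category has group-theoretic consequences too, and \cite{Licata} raises the problem of comparing the two classes of groups. Faithful actions have so far been established for particular families, which include the following.

\begin{itemize}
\item {\it Free groups.} The main theorem of \cite{Licata} is that $F_n$ acts faithfully by spherical twists on the homotopy category of projective modules over the zigzag algebra of the doubled complete graph, in characteristic $0$. Groups generated by two twists are treated in \cite{Keating,Volkov}.

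\item {\it Artin groups.} Braid groups are treated in \cite{KS,RZ}, and Artin groups of finite type in \cite{BT,Jensen,NV}. A recent preprint of OpenAI \cite{OAI} gives a faithful action of every Artin group of finite rank, after extra vertices are added to the zigzag algebra.

\item {\it Mapping class groups.} Surfaces with boundary are treated in \cite{LOT}. For closed surfaces, Auroux--Smith \cite{AS} show that the mapping class group is a retract of the auto-equivalence group of the Fukaya category, over a Novikov field.
\end{itemize}

In this paper we show that 2-linearity places no restriction at all on a countable group.

\begin{theorem}\label{thm:main}
Every countable group is 2-linear over every field.
\end{theorem}

In particular, all the groups listed in the introduction of \cite{Licata} are 2-linear, including the fundamental groups of complements of hyperplane arrangements. So are finitely generated infinite simple groups, finitely generated infinite torsion groups, and finitely presented groups with unsolvable word problem.

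The categories we construct satisfy considerably more than the definition requires. Following \cite{BvdB}, let $\la S\ra_1$ consist of the direct summands of finite sums of shifts of an object $S$, and let $\la S\ra_{n+1}$ consist of the direct summands of extensions of an object of $\la S\ra_1$ by an object of $\la S\ra_n$.

\begin{theorem}\label{thm:precise}
Let $\k$ be a field, and let $G$ act faithfully on a connected, locally finite graph. There are a Hom-finite Krull--Schmidt triangulated category $\D$, which is the stable category of a $\k$-linear Frobenius category, an object $S\in \D$, and auto-equivalences $\Psi_g$ with $\Psi_g\Psi_h=\Psi_{gh}$, such that:
\begin{enumerate}
\item $G$ acts faithfully on the isomorphism classes of objects of $\D$;
\item $S$ generates $\D$ as a triangulated category, without the use of direct summands;
\item $S$ is a strong generator: $\D=\la S\ra_4$;
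\item $\D$ is Calabi--Yau: $\Hom(M,N)^*\cong\Hom(N,M[-1])$ naturally in $M$ and $N$.
\end{enumerate}
\end{theorem}

The hypothesis on $G$ in Theorem \ref{thm:precise} is also necessary, and this gives a classification.

\begin{theorem}\label{thm:classification}
For a group $G$, the following are equivalent:
\begin{enumerate}
\item $G$ is 2-linear over every field;
\item $G$ is 2-linear over some finite field;
\item $G$ acts faithfully on a connected, locally finite graph;
\item $G$ is isomorphic to a subgroup of a second countable, totally disconnected, locally compact group.
\end{enumerate}
Every countable group satisfies these conditions, and some group of cardinality $\aleph_1$ does not.
\end{theorem}

Like \cite{Licata}, we use the zigzag algebras of Huerfano--Khovanov \cite{HK}. However, our graphs are infinite, and in place of the homotopy category of projectives we take the quotient of the bounded derived category by it, that is, the stable module category. Automorphisms of the graph permute the simple modules, so faithfulness is immediate. The issue is finite generation. Here the point is that the simple module at a vertex generates the direct sum of the simple modules at the neighbouring vertices, so that a single simple module generates all the others up to summands.

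Propagating a thick subcategory along Auslander--Reiten triangles in this way is a standard argument. Related categories include the cluster category of type $A_\infty$ of Holm--J\o rgensen \cite{HJ}, which is generated by one object, and the cluster categories of infinite quivers of Liu--Paquette \cite{LP}. We have not found the application to group actions in the literature.

The category in \cite{Licata} is $K^b(\proj\Lambda)$ for a finite-dimensional algebra $\Lambda$. We prove two results about this narrower setting. First, Theorem \ref{thm:main} fails there for actions by complexes of bimodules, because finitely generated subgroups of derived Picard groups have solvable word problem. Second, the extra vertices in \cite{OAI} can be removed, so that every Artin group of finite rank acts faithfully on the category attached to its own diagram. This contains the main theorem of \cite{Licata} in its original form. It is a short deduction from a deep theorem of \cite{OAI}, and nothing else here depends on that preprint.

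One natural strengthening remains open. Our categories are Hom-finite, as the definition asks, but $\bigoplus_n\Hom(S,S[n])$ is infinite-dimensional. We do not know whether Theorem \ref{thm:main} survives if such sums are required to be finite-dimensional.

\subsection{Contents}
Section \ref{sec:graphs} constructs the graphs we need. Section \ref{sec:2rep} attaches to a graph a triangulated category on which its automorphisms act. Theorems \ref{thm:main} and \ref{thm:precise} are proved in Section \ref{sec:generation}, and Theorem \ref{thm:classification} in Section \ref{sec:finite}. Section \ref{sec:fd} treats finite-dimensional algebras and ends with the open problem.

\section{Groups acting on locally finite graphs}\label{sec:graphs}

In this section we produce the graphs from which our categories are built. Graphs are non-empty and have no loops or multiple edges. We write $v\sim w$ when $v$ and $w$ are adjacent.

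\subsection{A graph for every group}
The following construction is a variant of the Cayley--Abels graph \cite{KM}.

\begin{proposition}\label{prop:graph}
Every second countable, totally disconnected, locally compact group $H$ acts faithfully on a connected, locally finite graph. In particular, so does every countable group.
\end{proposition}

\begin{proof}
By van Dantzig's theorem there are compact open subgroups $U_0\supset U_1\supset\cdots$ with trivial intersection. (For a countable discrete group, take them all trivial.) Since $H/U_0$ is countable, there is a sequence $h_1,h_2,\dots$ meeting every coset $hU_0$. Take as vertex set $\bigsqcup_{n\geq0}H/U_n$. For $g\in H$ and $n\geq1$, join $gU_n$ to $gU_{n-1}$, and join $gU_n$ to $gh_nU_n$ if these cosets differ.

Left multiplication preserves the edges, and the action is faithful because $\bigcap U_n=1$. The neighbours of $gU_n$ in $H/U_n$ are contained in the compact set $gU_nh_nU_n\cup gU_nh_n^{-1}U_n$, so they are finite in number. The other neighbours are finite in number because $U_{n+1}$ has finite index in $U_n$.

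Every vertex is connected to a vertex of $H/U_0$, hence to some $h_nU_0$. The path
$$
U_0,\ U_1,\ \dots,\ U_n,\ h_nU_n,\ \dots,\ h_nU_1,\ h_nU_0
$$
then shows that the graph is connected.
\end{proof}

\subsection{The decorated graph}\label{sec:decorate}
Let $\G_0$ be a connected, locally finite graph. We enlarge it in two steps. First attach two infinite rays to every vertex of $\G_0$, and call the result $\G_1$. Then, for every vertex $v$ of $\G_1$, take a copy of the affine diagram $\widetilde E_8$,
$$
\begin{array}{ccccccccccccccc}
&&&&&&&&&&3\\
&&&&&&&&&&|\\
1&-&2&-&3&-&4&-&5&-&6&-&4&-&2
\end{array}
$$
and join $v$ by an edge to the vertex labelled $1$. We call the result the {\it decorated graph} of $\G_0$. It is connected and locally finite, and a faithful action on $\G_0$ extends to a faithful action on it.

The rays will give strong generation, and the copies of $\widetilde E_8$ will make the Grothendieck group vanish. We will use two standard facts about $\widetilde E_8$. Its labels $\delta_a$ satisfy $2\delta_a=\sum_{b\sim a}\delta_b$. Deleting the vertex labelled $1$ leaves the diagram $E_8$, whose Cartan matrix has determinant $1$.

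\section{A 2-representation of the automorphism group of a graph}\label{sec:2rep}

Throughout this section $\k$ is an arbitrary field and $\G$ is a locally finite graph.

\subsection{The zigzag algebra}
The zigzag algebra $A=A_\G$ has a basis consisting of elements $e_v$ and $z_v$ for each vertex $v$, and an element $x_{vw}$ for each ordered pair of adjacent vertices. The $e_v$ are orthogonal idempotents, and
$$
x_{vw}=e_vx_{vw}e_w,\qquad z_v=e_vz_ve_v,\qquad x_{vw}x_{wv}=z_v.
$$
All other products among the $x$'s and $z$'s are zero. We grade $A$ by giving $e_v$, $x_{vw}$ and $z_v$ the degrees $0$, $1$ and $2$.

When $\G$ is infinite, $A$ has no unit. We let $\md A$ be the abelian category of finite-dimensional left modules $M$ with $M=\bigoplus_v e_vM$. Its simple objects are the one-dimensional modules $S_v$, one for each vertex. The projective cover of $S_v$ is $P_v=Ae_v$, with basis $e_v$, $z_v$ and $x_{wv}$ for $w\sim v$. It is finite-dimensional because $\G$ is locally finite, and
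\begin{equation}\label{eq:layers}
P_v/\rad P_v\cong S_v,\qquad \rad P_v/\soc P_v\cong\bigoplus_{w\sim v}S_w,\qquad \soc P_v=\k z_v\cong S_v.
\end{equation}

The linear form which is $1$ on each $z_v$ and $0$ on the other basis elements is a symmetric trace. It identifies $P_v$ with $(e_vA)^*$, the injective hull of $S_v$. Thus $\md A$ is a Frobenius category, and there is a natural isomorphism
\begin{equation}\label{eq:duality}
\Hom_A(P,N)^*\cong\Hom_A(N,P)\qquad\text{for $P$ projective.}
\end{equation}

\subsection{The stable category}
Let $\D_\G$ be the quotient of $\md A$ by the morphisms which factor through a projective module. By \cite[Chapter I.2]{Happel} it is triangulated. The shift $[-1]$ takes a module to the kernel of its projective cover, and short exact sequences give distinguished triangles. Since $\md A$ is Hom-finite and Krull--Schmidt, so is $\D_\G$.

The projection $\md A\to\D_\G$ extends to a triangulated functor
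$$
q:D^b(\md A)\longrightarrow\D_\G
$$
which annihilates the bounded complexes of projective modules; see \cite{KV,Rickard}.

The next lemma is a case of Auslander--Reiten duality.

\begin{lemma}\label{lem:CY}
In $\D_\G$ there is a natural isomorphism $\Hom(M,N)^*\cong\Hom(N,M[-1])$.
\end{lemma}

\begin{proof}
Splice a projective presentation $Q_1\to Q_0\to M$ with an injective hull $M\to Q_{-1}$. The stable space $\Hom(M,N)$ is the middle homology of
$$
\Hom_A(Q_{-1},N)\to\Hom_A(Q_0,N)\to\Hom_A(Q_1,N).
$$
By \eqref{eq:duality}, its dual is the middle homology of
$$
\Hom_A(N,Q_1)\to\Hom_A(N,Q_0)\to\Hom_A(N,Q_{-1}).
$$
This is the space of maps from $N$ to $\ker(Q_0\to M)$, modulo those which factor through $Q_1$. It is therefore the stable space $\Hom(N,M[-1])$.
\end{proof}

\subsection{The functors $\Psi_g$}
An automorphism $g$ of $\G$ acts on $A$ by relabelling the basis. For $M\in\md A$, let $\Psi_g(M)$ be the vector space $M$ with $a\in A$ acting as $g^{-1}(a)$ does. These functors are exact automorphisms of $\md A$, and $\Psi_g\Psi_h=\Psi_{gh}$. They therefore induce a strict action on $\D_\G$ by triangulated auto-equivalences.

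\begin{proposition}\label{prop:faithful}
The group $\Aut(\G)$ acts faithfully on the isomorphism classes of objects of $\D_\G$.
\end{proposition}

\begin{proof}
We have $\Psi_g(S_v)\cong S_{gv}$. The module $S_v$ is not projective, so it is non-zero in $\D_\G$. For $v\neq w$ there is no non-zero module map $S_v\to S_w$. Hence the objects $S_v$ are pairwise non-isomorphic in $\D_\G$.
\end{proof}

\section{2-linearity via generation by one simple module}\label{sec:generation}

In this section we prove Theorems \ref{thm:main} and \ref{thm:precise}. We use the fact that an extension of an object of $\la S\ra_a$ by an object of $\la S\ra_b$ lies in $\la S\ra_{a+b}$ \cite{BvdB}.

\subsection{Neighbouring vertices}
We have $\rad P_v\cong S_v[-1]$ in $\D_\G$. So \eqref{eq:layers} gives a distinguished triangle
\begin{equation}\label{eq:triangle}
S_v\longrightarrow S_v[-1]\longrightarrow\bigoplus_{w\sim v}S_w\longrightarrow S_v[1].
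\end{equation}
A thick subcategory containing $S_v$ therefore contains $S_w$ for every $w\sim v$. Every module has finite length, so we obtain the following.

\begin{proposition}\label{prop:thick}
If $\G$ is connected, the only thick subcategory of $\D_\G$ containing a given $S_v$ is $\D_\G$.
\end{proposition}

\subsection{Distant vertices}
Iterating \eqref{eq:triangle} takes more and more cones as the distance grows. The next lemma reaches a distant vertex with a single cone. It is needed for part (3) of Theorem \ref{thm:precise}, but not for Theorem \ref{thm:main}.

\begin{lemma}\label{lem:diamond}
Let $r\geq0$, and let $v_{-r},\dots,v_r$ be distinct vertices with $v_i\sim v_j$ exactly when $|i-j|=1$. There is a distinguished triangle
$$
S_{v_0}\longrightarrow S_{v_0}[-2r-1]\longrightarrow Y\longrightarrow S_{v_0}[1]
$$
in $\D_\G$ such that $Y$ is a direct sum of shifts of simple modules. A shift of $S_w$ occurs in this sum for every vertex $w$ which lies off the path and is adjacent to some $v_i$. In particular $S_w\in\la S_{v_0}\ra_2$ for every such $w$.
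\end{lemma}

\begin{proof}
The case $r=0$ is \eqref{eq:triangle}, so let $r\geq1$. For $u\sim v$, right multiplication by $x_{uv}$ is a map $P_u\to P_v$. It sends $e_u$ to $x_{uv}$ and $x_{vu}$ to $z_v$, and it kills the other basis elements. Set
$$
C^{i,j}=P_{v_{i-j}},\qquad 0\leq i,j\leq r,
$$
and use these maps to define $d':C^{i,j}\to C^{i+1,j}$ and $d'':C^{i,j}\to C^{i,j+1}$. Then $d'd'=d''d''=0$, while $d'd''$ and $d''d'$ are both multiplication by $z_{v_{i-j}}$. Let $C$ be the total complex, with the usual signs. It lies in degrees $0,\dots,2r$, and $C^0=C^{2r}=P_{v_0}$. Place the generators of $C^n$ in internal degree $-n$, so that $C$ is a complex of graded modules.

We compute the cohomology of $e_uC$ for each vertex $u$.
\begin{itemize}
\item Suppose that $u$ is not on the path. Then $e_uC^{i,j}$ is spanned by $x_{uv_{i-j}}$ if $u\sim v_{i-j}$, and is zero otherwise. The differential of $e_uC$ vanishes, and $e_uC^n$ lies in internal degree $1-n$.

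\item Suppose that $u=v_m$. Then $e_uC^{i,j}$ has basis $e_u,z_u$ if $i-j=m$, is spanned by one element $x$ if $i-j=m\pm1$, and is zero otherwise. For each $(a,b)\in\Z^2$ with $a-b=m$, collect the element $e_u$ in position $(a,b)$, the elements $x$ in positions $(a+1,b)$ and $(a,b+1)$, and the element $z_u$ in position $(a+1,b+1)$, omitting any position outside $[0,r]^2$. These collections span subcomplexes whose direct sum is $e_uC$.

Each of these subcomplexes is a tensor product of two factors, indexed by $\{a,a+1\}\cap[0,r]$ and $\{b,b+1\}\cap[0,r]$. A factor with two indices is the acyclic complex $\k\xrightarrow{1}\k$, and a factor with none is zero. So the subcomplex is acyclic unless $a,b\in\{-1,r\}$. Since $|a-b|=|m|\leq r$, this forces $m=0$. The only cohomology is then spanned by $z_{v_0}\in C^0$ and $e_{v_0}\in C^{2r}$.
\end{itemize}

Let $C'\subset C$ be the subcomplex obtained by replacing $C^{2r}$ with its radical, and set $M=C'/\soc C^0$. There are exact sequences of complexes
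$$
0\to C'\to C\to S_{v_0}[-2r]\to0,\qquad 0\to S_{v_0}\to C'\to M\to0.
$$
As $q(C)=0$, they give the required triangle with $Y=q(M)$.

By the computation above, $e_uM$ is acyclic for $u$ on the path, and $e_uM=e_uC$ for $u$ off it. Thus $H^n=H^n(M)$ is concentrated in internal degree $1-n$, and hence is semisimple. Each $S_w$ in the statement occurs in some $H^n$. It remains to show that $M\cong\bigoplus_nH^n[-n]$ in the derived category.

We work with graded modules and argue by induction on the truncation. If $\tau_{<n}M\cong\bigoplus_{j<n}H^j[-j]$, then the connecting map $H^n[-n]\to(\tau_{<n}M)[1]$ has components in the degree-preserving groups $\Ext^{n-j+1}(H^n,H^j)$. The $p$-th term of a minimal graded projective resolution of $H^n$ lies in internal degrees at least $1-n+p$. For $p=n-j+1$ this bound is $2-j$, whereas $H^j$ lies in degree $1-j$. So these groups vanish, and $\tau_{\leq n}M$ splits too.
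\end{proof}

For the rest of this section, {\it $\G$ is the decorated graph of a connected, locally finite graph $\G_0$, and $o$ is a vertex of $\G_0$.}

\begin{proposition}\label{prop:strong}
We have $\D_\G=\la S_o\ra_4$.
\end{proposition}

\begin{proof}
Let $w\neq o$, and choose a shortest path $o=v_0,v_1,\dots,v_r,w$. The vertices $v_1,\dots,v_r,w$ lie in one component of $\G\setminus\{o\}$, whereas the two rays attached at $o$ lie in different components. Choose a ray outside the component of $w$, and let $v_{-1},\dots,v_{-r}$ be its first $r$ vertices. Lemma \ref{lem:diamond} applies and gives $S_w\in\la S_o\ra_2$. Hence every semisimple module lies in $\la S_o\ra_2$.

Every object of $\D_\G$ is isomorphic to a module $N$ with no non-zero projective summand. If some $z_v$ acted non-trivially on $N$, there would be a map $P_v\to N$ which is non-zero on the socle. Such a map is injective, and therefore splits. So every $z_v$ kills $N$, that is, $\rad^2N=0$. Thus $N$ is an extension of two semisimple modules.
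\end{proof}

\subsection{The Grothendieck group}
Proposition \ref{prop:thick} uses direct summands, which the definition of finite generation does not allow. To dispense with them we use a theorem of Thomason \cite[Theorem 2.1]{Thomason}. Call a strictly full triangulated subcategory of an essentially small triangulated category $\D$ {\it dense} if every object of $\D$ is a summand of one of its objects. The theorem says that taking the image of the Grothendieck group is a bijection from the dense subcategories to the subgroups of $K_0(\D)$.

\begin{lemma}\label{lem:K0}
We have $K_0(\D_\G)=0$.
\end{lemma}

\begin{proof}
The classes $[S_a]$ generate $K_0(\D_\G)$, and by \eqref{eq:triangle} they satisfy
\begin{equation}\label{eq:relation}
2[S_a]+\sum_{b\sim a}[S_b]=0.
\end{equation}
Consider the copy of $\widetilde E_8$ attached to a vertex $v$ of $\G_1$, and let $a_1$ be its vertex labelled $1$. Give its vertices signs $\epsilon_a=\pm1$ so that adjacent vertices have opposite signs and $\epsilon_{a_1}=1$. Multiply \eqref{eq:relation} by $\epsilon_a\delta_a$ and sum over the vertices $a$ of the copy. All the classes belonging to the copy cancel, and what remains is $[S_v]=0$.

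This holds for every vertex of $\G_1$. Relation \eqref{eq:relation} at $v$ now gives $[S_{a_1}]=0$. The relations at the other eight vertices of the copy then say that the Cartan matrix of $E_8$ annihilates the vector $(\epsilon_a[S_a])_{a\neq a_1}$. That matrix is invertible over $\Z$, so these classes vanish as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:precise}]
Let $G$ act faithfully on a connected, locally finite graph $\G_0$. Take $\D=\D_\G$ and $S=S_o$ as above. Parts (1), (3) and (4) of Theorem \ref{thm:precise} are Proposition \ref{prop:faithful}, Proposition \ref{prop:strong} and Lemma \ref{lem:CY}.

The strictly full triangulated subcategory generated by $S$ is dense, by Proposition \ref{prop:thick}. By Lemma \ref{lem:K0} and Thomason's theorem, the only dense subcategory is $\D$ itself. This proves (2). Theorem \ref{thm:main} now follows from Proposition \ref{prop:graph}.
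\end{proof}

\section{2-linearity over finite fields}\label{sec:finite}

In this section we prove the converse to Theorem \ref{thm:precise}. An isomorphism of triangulated functors may or may not be required to respect their commutation with the shift. The results above hold under either convention, and so does the next one.

\begin{proposition}\label{prop:tdlc}
Let $\D$ be a Hom-finite, finitely generated triangulated category over a finite field. Then $[\Aut(\D)]$ embeds in a second countable, totally disconnected, locally compact group.
\end{proposition}

\begin{proof}
Replace $\D$ by a skeleton, so that every auto-equivalence, including $[1]$, is bijective on objects and on morphisms. Let $\F_0$ be a finite generating set. Obtain $\F_{n+1}$ from $\F_n$ by adding the shifts $Y[\pm1]$ of its objects and the cones of all morphisms between its objects. Morphism sets are finite, so each $\F_n$ is finite. The union of the $\F_n$ contains every object. In particular, $\D$ has countably many morphisms.

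Let $H$ be the group of triangulated auto-equivalences $(F,\eta)$, where $\eta_Y:F(Y[1])\to F(Y)[1]$ is the commutation isomorphism. Let $\Omega$ be the disjoint union of two copies of the set of morphisms of $\D$. The pair $(F,\eta)$ acts on the first copy by $f\mapsto F(f)$. It acts on the second by
$$
(f:Y'\to Y[1])\ \longmapsto\ \eta_Y\circ F(f).
$$
This action is faithful. We regard $H$ as a subgroup of $\Sym(\Omega)$, which we give the topology of pointwise convergence. The closure $\overline H$ is a second countable, totally disconnected, Hausdorff group.

Let $H_0\subset H$ be the pointwise stabilizer of the identity morphisms of the objects of $\F_0$, taken in the first copy. By induction $H_0$ preserves each $\F_n$, so its orbits on $\Omega$ are finite. The corresponding stabilizer in $\overline H$ is open, and $H_0$ is dense in it. It is therefore a closed subgroup of the product of the symmetric groups of these finite orbits, and so is compact. Hence $\overline H$ is locally compact.

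Let $I\subset H$ be the normal subgroup of functors isomorphic to the identity. Its elements are the pairs given by
$$
F(f)=a_Yfa_{Y'}^{-1}\quad\text{for }f:Y'\to Y,\qquad \eta_Y=a_Y[1]\circ a_{Y[1]}^{-1},
$$
where $(a_Y)$ runs over the compact group $\prod_Y\Aut(Y)$. The image of each point of $\Omega$ depends on finitely many of the $a_Y$. So $I$ is a continuous image of a compact space, and is closed in $\overline H$. Being normalized by $H$, it is normal in $\overline H$. Thus $[\Aut(\D)]=H/I$ embeds in $\overline H/I$, which is second countable, totally disconnected and locally compact.

For the other convention, let $H$ consist of the functors $F$ which admit some $\eta$, and omit the second copy from $\Omega$. The argument is unchanged.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classification}]
The implication $(1)\Rightarrow(2)$ is trivial. Proposition \ref{prop:tdlc} gives $(2)\Rightarrow(4)$, Proposition \ref{prop:graph} gives $(4)\Rightarrow(3)$, and Theorem \ref{thm:precise} gives $(3)\Rightarrow(1)$. Countable groups satisfy (4).

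Now let $G$ be the direct sum of $\aleph_1$ copies of a non-abelian finite group. We recall the standard reason why $G$ has no faithful action on a countable set, and hence fails (3). Choose $a_\alpha,b_\alpha$ in the $\alpha$-th copy with $c_\alpha=[a_\alpha,b_\alpha]\neq1$. In a faithful action on a countable set, some point $p$ is moved by uncountably many $c_\alpha$. Among these indices there are distinct $\alpha,\beta,\gamma$ with $a_\alpha p=a_\beta p$ and $b_\alpha p=b_\gamma p$. Then $a_\beta^{-1}a_\alpha$ and $b_\gamma^{-1}b_\alpha$ fix $p$. Their commutator is $c_\alpha$, a contradiction.
\end{proof}

\section{Finite-dimensional algebras}\label{sec:fd}

We now return to the categories $K^b(\proj\Lambda)$, where $\Lambda$ is a finite-dimensional algebra.

\subsection{An obstruction}
The actions in \cite{KS,Licata} come from homomorphisms to the derived Picard group $\DPic(\Lambda)$. This is the group of quasi-isomorphism classes of invertible complexes of bimodules, under the derived tensor product. Such actions are constrained by the following observation; compare the algorithms for spherical twist groups in \cite{HL,OAI}.

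\begin{proposition}\label{prop:word}
Let $\Lambda$ be a finite-dimensional algebra over a field $\k$. Every finitely generated subgroup of $\DPic(\Lambda)$ has solvable word problem.
\end{proposition}

\begin{proof}
An invertible complex is perfect on each side. Truncating a projective bimodule resolution far enough to the left, we may represent it by a bounded complex of finite-dimensional bimodules which are projective on each side. Choose such representatives for the generators and their inverses. Together with $\Lambda$, they are defined over a finitely generated subfield $\k_0\subset\k$, and finitely generated fields are computable.

Given a word, compute over $\k_0$ the corresponding tensor product $T$ and its cohomology. The word is trivial exactly when $H^n(T)=0$ for $n\neq0$ and $H^0(T)\cong\Lambda$ as bimodules over $\k$. To test the last condition, check that the dimensions agree and compute a basis $f_1,\dots,f_m$ of the bimodule maps $\Lambda\to H^0(T)$. The polynomial $\det(\sum t_if_i)$ is non-zero exactly when the two bimodules are isomorphic over an algebraic closure of $\k$. By the Noether--Deuring theorem, this happens exactly when they are isomorphic over $\k$.
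\end{proof}

Applying Theorem \ref{thm:main} to a group of Novikov or Boone with unsolvable word problem, we obtain the following.

\begin{corollary}
There is a finitely presented group which is 2-linear over every field, but embeds in the derived Picard group of no finite-dimensional algebra.
\end{corollary}

\subsection{Spherical twists}
Let $\mathcal A$ be the Artin group of a Coxeter matrix on a finite set $J$, with generators $\sigma_i$. We recall the action constructed in \cite[Section 2]{OAI}, taking the parabolic type $X$ there to be empty and working over the ground field used there, which has characteristic $0$.

There is a finite-dimensional graded zigzag algebra $Z=Z^0\oplus Z^1\oplus Z^2$ with radical $Z^1\oplus Z^2$. Its degree $0$ part is spanned by orthogonal idempotents $e_\alpha$, and each vertex $\alpha$ has a colour in $J\sqcup\{f,o\}$, where $f$ and $o$ are two extra colours. The projective $P_\alpha=Ze_\alpha$ has socle $e_\alpha Z^2e_\alpha\cong\k$. The generator $\sigma_i$ acts by the product, over the vertices $\alpha$ of colour $i$, of the spherical twists
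$$
Ze_\alpha\otimes_\k e_\alpha Z\longrightarrow Z.
$$
The inverse twists have the form $Z\to Ze_\alpha\otimes_\k e_\alpha Z$, up to an internal shift of the second term. In both cases $Z$ sits in degree $0$. The Artin relations hold up to homotopy of bimodule complexes, and we write $B_g$ for the complex attached to $g\in\mathcal A$. The result we need is the case $X=\varnothing$ of the identity $H(S,1)=A_X$ stated in \cite[Section 1.2]{OAI}.

\begin{theorem}[OpenAI]\label{thm:OAI}
If $B_g\otimes_ZP_\varphi$ is homotopy equivalent to $P_\varphi$, as a graded complex, for every vertex $\varphi$ of colour $f$, then $g=1$.
\end{theorem}

Let $e$ be the sum of the idempotents with colours in $J$, and set $Z_J=eZe$. This is the zigzag algebra of the diagram of $\mathcal A$ itself. The same formulas define twists over $Z_J$, and their products $B_g^J$ satisfy
\begin{equation}\label{eq:restrict}
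e(B_g\otimes_ZM)\cong B^J_g\otimes_{Z_J}eM
\end{equation}
naturally in $M$, as one sees directly for a single twist or inverse twist. In particular $B_g^J\cong eB_ge$, so these complexes define an action of $\mathcal A$ on $K^b(\proj Z_J)$. For a variant of the algebra $Z_J$, faithfulness of this action was conjectured by Heng--Licata \cite[Conjecture 7.10]{HL}.

\begin{theorem}\label{thm:Artin}
The action of $\mathcal A$ on $K^b(\proj Z_J)$ is faithful. In fact, only the identity fixes the isomorphism class of every indecomposable projective module.
\end{theorem}

\begin{proof}
Suppose that $g$ fixes these classes, and let $\alpha$ have its colour in $J$. The terms of $B_g\otimes_ZP_\alpha$ are sums of summands of $Ze$, and multiplication by $e$ is fully faithful on such modules. So \eqref{eq:restrict} gives $B_g\otimes_ZP_\alpha\simeq P_\alpha$ as ungraded complexes.

Let $\varphi$ have colour $f$, and let $M$ be the minimal graded complex homotopy equivalent to $B_g\otimes_ZP_\varphi$. Since $B_g$ acts by an equivalence, in the ungraded homotopy category we have
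$$
H^n(e_\alpha M)=\Hom(P_\alpha,M[n])\cong\Hom(P_\alpha,P_\varphi[n]).
$$
Thus $eM$ has cohomology only in degree $0$, and this cohomology has dimension $\dim eP_\varphi$.

Each twist or inverse twist only adds projectives with colours in $J$. Hence $M$ consists of one unshifted copy of $P_\varphi$ in degree $0$, together with projectives with colours in $J$. The differential of $M$ has entries in the radical. If the lowest non-zero term of $M$ were in negative degree, its socle would survive in the cohomology of $eM$. If the highest non-zero term were in positive degree, its top would survive. So $M$ is concentrated in degree $0$. The equality $\dim eM=\dim eP_\varphi$ now gives $M\cong P_\varphi$, and $g=1$ by Theorem \ref{thm:OAI}.
\end{proof}

When all the Coxeter labels are $\infty$, we have $\mathcal A=F_n$, and $Z_J$ is the zigzag algebra of the doubled complete graph. That algebra and its twists are defined over $\mathbb Q$, so by the Noether--Deuring theorem the choice of a field of characteristic $0$ is immaterial. Up to inverting the generators, this case of Theorem \ref{thm:Artin} is the main theorem of \cite{Licata}.

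\subsection{Ext-finite categories}
Call a triangulated category {\it Ext-finite} if $\bigoplus_n\Hom(X,Y[n])$ is finite-dimensional for all objects $X$ and $Y$. The categories $K^b(\proj\Lambda)$ are Ext-finite, but those constructed for Theorem \ref{thm:precise} are not.

To see this, apply Lemma \ref{lem:diamond}, with $r\geq1$, to the path through $o$ formed by the two rays. This path has at least three neighbours, so $Y$ has at least three indecomposable summands. The cone of the zero map $S_o\to S_o[-2r-1]$ has only two. Hence $\Hom(S_o,S_o[-2r-1])\neq0$ for every $r\geq1$.

The proof of Proposition \ref{prop:word} does not extend to all Ext-finite categories either, since an $A_\infty$-algebra of finite dimension can have infinitely many structure constants. We therefore leave the following problem open.

\begin{problem}
Does every countable group act faithfully on a finitely generated Ext-finite triangulated category?
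\end{problem}

\end{document}
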